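\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\begin{document}

\begin{center}
{\large\bf Kazhdan-Lusztig polynomials of minors of fan matroids\\ and of outerplanar graphs of large girth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lu, Xie and Yang computed the Kazhdan-Lusztig polynomials of fan matroids and proved that they are real-rooted. We extend both results to all minors of fan matroids, a class with exponentially many members in each rank. For the connected members of a given rank, the zeros are simple and are separated by one common set of points. We also prove real-rootedness for every outerplanar graph whose girth exceeds an absolute constant.
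\end{abstract}

\emph{AMS Classification:} 05A15, 05B35, 26C10

\section{Introduction}

Elias, Proudfoot and Wakefield \cite{EPW} attached a polynomial $P_M(t)$ to every loopless matroid $M$, called its Kazhdan-Lusztig polynomial. It equals $1$ in rank zero. In positive rank it is determined by the conditions $\deg P_M<\frac12\rk M$ and
\[
t^{\rk M}P_M(t^{-1})=\sum_{F}\chi_{M|F}(t)P_{M/F}(t),
\]
where $F$ runs over the flats of $M$ and $\chi$ denotes the characteristic polynomial. The polynomial $P_M$ has constant term $1$, is unchanged by simplification, and is multiplicative on direct sums. Its coefficients are nonnegative when $M$ is representable \cite{EPW}. For a graph $G$ we write $P_G$ for the polynomial of its cycle matroid.

Gedeon, Proudfoot and Young \cite{GPY} conjectured that $P_M$ has only negative zeros, and proved this for cycles. Lu, Xie and Yang \cite{LXY} proved it for fans, squares of paths, wheels and whirls. Let $F_n$ be the fan obtained by joining a vertex $0$ to every vertex of the path $1,2,\dots,n$. They showed that
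\begin{equation}\label{fan}
P_{F_n}(t)=\sum_{j\ge0}\frac1{j+1}\binom{n-1}{2j}\binom{2j}{j}t^j .
\end{equation}
Uniform matroids of corank at most $15$ were treated in \cite{GLXYZ}. More recently, Zhang settled thagomizer matroids and the graphs $K_{2,n}$ \cite{Z1}, and all sparse paving matroids \cite{Z2}. The conjecture is false in general, as shown by Cheng and Liu \cite{CL}; see also Eberhardt \cite{Eb}. The problem is therefore to find the classes on which it holds. Each graphic family listed above has just one member in each rank.

We first consider the minor-closed class generated by fans. For $n\ge2$ and $A\subseteq\{2,\dots,n-2\}$, let $G_{n,A}$ be obtained from $F_{n-1}$ by deleting the spokes $\{0,j\}$ with $j\in A$. Up to Whitney twists, the graphs $G_{n,A}$ with $n\ge3$ are all the chains of polygons glued along edges. They include cycles, fans, squares of paths, ladders, and the double-cycle graphs of Braden and Vysogorets \cite{BV}. Iterating a formula from \cite{BV} gives the following extension of \eqref{fan}.

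\begin{thm}\label{formula}
We have
\[
P_{G_{n,A}}(t)=\sum t^{r-1}\prod_{h=1}^{r}P_{F_{j_h-j_{h-1}-1}}(t),
\]
summed over all $r\ge1$ and all sequences $0=j_0<j_1<\dots<j_r=n$ with $j_1,\dots,j_{r-1}\in A$ and $j_h-j_{h-1}\ge2$ for every $h$.
\end{thm}

Our main result concerns the zeros of these polynomials.

\begin{thm}\label{main}
The Kazhdan-Lusztig polynomial of every loopless minor of a fan matroid has only negative zeros.

More precisely, let $n\ge4$ and $d=\lfloor n/2\rfloor-1$. There are points $0=t_1>t_2>\dots>t_d>t_{d+1}=-\infty$, depending only on $n$, such that for every $A$ the polynomial $P_{G_{n,A}}$ has degree $d$ and has exactly one zero in each interval $(t_{l+1},t_l)$. For $n\ge8$ and $2\le l\le d$ one may take $t_l=-\frac14\tan^2\theta_l$, where
\[
(l-\tfrac25)\pi/n<\theta_l<l\pi/n .
\]
\end{thm}

In particular, every convex combination of the $2^{n-3}$ polynomials $P_{G_{n,A}}$ is real-rooted.

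In a chain of polygons the faces have arbitrary sizes but are arranged in a path. Our second real-rootedness result allows an arbitrary tree of faces, provided that they are large.

\begin{thm}\label{girth}
There is an absolute constant $g_0$ such that $P_G$ has only negative zeros for every outerplanar graph $G$ of girth at least $g_0$.
\end{thm}

The natural common generalization is real-rootedness for all outerplanar graphs. We have not proved this, and we do not compute $g_0$. Nor do our results cover wheels and whirls with deleted spokes.

The method of \cite{LXY} relies on product formulas for the coefficients, which are not available here. We count sign changes instead. We use a contour integral of the kind that is classical for Legendre polynomials \cite[Chapter VIII]{Sz}, and the standard device of pointing a structure, which was applied to wheels in \cite{LXY}. The main new ingredient is a convolution inequality that bounds the effect of the set $A$ uniformly.

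Section \ref{s2} proves Theorem \ref{formula}, and Section \ref{s3} expresses it through generating functions. Theorems \ref{main} and \ref{girth} are proved in Sections \ref{s4} and \ref{s5}.

\section{Graphic matroids}\label{s2}

We use the following result of Braden and Vysogorets.

\begin{thm}[{\cite[Theorem 3.2]{BV}}]\label{bv}
Suppose that $G$ is the union of subgraphs $H_1,H_2$ whose intersection is a single edge $e$ with its endpoints, and that $H_1\setminus e$ and $H_2\setminus e$ are connected. Then
\[
P_G(t)=P_{G\setminus e}(t)-tP_{H_1/e}(t)P_{H_2/e}(t).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{formula}]
We use induction on $|A|$, the case $A=\emptyset$ being trivial. Let $j=\max A$, and apply Theorem \ref{bv} to the spoke $e=\{0,j\}$ of $G_{n,A\setminus\{j\}}$. After simplification, the two contractions are $G_{j,A'}$ and $F_{n-j-1}$, where $A'=A\cap[2,j-2]$. Hence
\[
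P_{G_{n,A}}=P_{G_{n,A\setminus\{j\}}}+tP_{G_{j,A'}}P_{F_{n-j-1}} .
\]
The two terms account for the sequences that avoid $j$ and the sequences that contain $j$.
\end{proof}

\begin{lem}\label{minors}
If $M$ is a loopless minor of a fan matroid, then $P_M$ is a product of polynomials $P_{G_{n,A}}$.
\end{lem}

\begin{proof}
Consider the graphs formed by a disjoint union of paths and one further vertex joined to some of their vertices. Up to simplification, this class is closed under deleting and contracting edges. Every block of such a graph is some $G_{n,A}$, where $G_{2,\emptyset}$ is a single edge.
\end{proof}

\section{Ordinary generating functions}\label{s3}

Fix $0<\theta\le\pi/2$ and put $c=\cos\theta$, $s=\sin\theta$, $w=e^{2i\theta}$. For $\theta<\pi/2$ and a graph $G$ with $n$ vertices, define
\begin{equation}\label{zG}
z_G=-\tfrac14s^2c^{\,n-2}P_G\bigl(-\tfrac14\tan^2\theta\bigr).
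\end{equation}
For $j\ge2$ let $\rho_j=z_{F_{j-1}}$, extended by continuity to $\theta=\pi/2$. By \eqref{fan},
\[
\rho_j=-\frac{s^2}{2\pi}\int_{-1}^1(c+isy)^{j-2}\sqrt{1-y^2}\,dy,
\qquad\text{so}\qquad |\rho_j|\le \frac{s^2}4 .
\]
The generating function of Motzkin paths gives
\[
\rho(\xi):=\sum_{j\ge2}\rho_j\xi^j=\tfrac12\Bigl(1-c\xi-\sqrt{1-2c\xi+\xi^2}\Bigr).
\]
Theorem \ref{formula} now reads
\begin{equation}\label{comp}
z_{G_{n,A}}=\sum\rho_{j_1-j_0}\cdots\rho_{j_r-j_{r-1}} .
\end{equation}

For $0\le\lambda\le1$ put
\[
f_\lambda=\frac{\rho}{1-\lambda\rho},\qquad Q_\lambda(\xi)=1-\lambda+\lambda c\xi-\tfrac14\lambda^2s^2\xi^2 .
\]

\begin{lem}\label{contour}
For $m\ge2$, with principal square roots,
\[
[\xi^m]f_\lambda=\frac1\pi\re\left(e^{-im\theta}\int_0^1\frac{\sigma^{m-2}\sqrt{1-\sigma}\,\sqrt{\sigma-w}}{Q_\lambda(e^{i\theta}/\sigma)}\,d\sigma\right).
\]
\end{lem}

\begin{proof}
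The function $\rho$ is analytic in the plane slit along the rays $e^{\pm i\theta}[1,\infty)$. Let $\hat\rho$ be obtained from $\rho$ by changing the sign of the square root. Then $(1-\lambda\rho)(1-\lambda\hat\rho)=Q_\lambda$.

The polynomial $Q_\lambda$ has only real zeros, and $\rho\le0$ on the real axis. So $f_\lambda=(\rho+\lambda s^2\xi^2/4)/Q_\lambda$ is analytic in the slit plane and is $O(|\xi|)$ at infinity. Its jump across a slit is $(\rho-\hat\rho)/Q_\lambda$.

Deform Cauchy's integral onto the two slits, whose contributions are complex conjugate, and substitute $\xi=e^{i\theta}/\sigma$.
\end{proof}

Now fix $n$ and $A$. Let $a_j=1$ for $j\in A$, and $a_j=0$ for all other $j\ge1$. Define $z_j$ and $Y$ recursively by
\begin{equation}\label{rec}
Y=1+\sum_{j\ge1}a_jz_j\xi^j,\qquad \sum_{j\ge1}z_j\xi^j=\rho Y .
\end{equation}
By \eqref{comp}, $z_n=z_{G_{n,A}}$. Put
\[
E=\sum_{j\ge1}E_j\xi^j,\quad E_j=(a_j-\tfrac34)z_j,\qquad
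J=\sum_{m\ge2}J_m\xi^m=\xi f_{3/4}'(\xi).
\]
Let $Y^*$ and $E^*$ be the corresponding series for the reflected set $\{n-j:j\in A\}$.

\begin{lem}\label{pointing}
We have $nz_n=[\xi^n](1+E)(1+E^*)J$.
\end{lem}

\begin{proof}
In each term of \eqref{comp}, mark one of the intervals $[j_{h-1},j_h]$ and weight it by its length. The lengths sum to $n$, so $nz_n=[\xi^n]\,Y\cdot\xi\rho'\cdot Y^*$. By \eqref{rec} we have $Y(1-\frac34\rho)=1+E$, and likewise for $Y^*$. Finally, $J=\xi\rho'/(1-\frac34\rho)^2$.
\end{proof}

\section{Real zeros for minors of fans}\label{s4}

The series $J$ does not depend on $A$. We shall show that, at suitable values of $\theta$, the term $J_n$ determines the sign in Lemma \ref{pointing}. Throughout this section $0<\theta<\pi/2$. We measure coefficients against the sequence
\[
K_m=4^{1-m}\binom{2m-2}{m-1}=\frac{\Gamma(m-\frac12)}{\sqrt\pi\,\Gamma(m)}\quad(m\ge2),\qquad K_m=0\quad(m\le1).
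\]
It is decreasing for $m\ge2$. By log-convexity of $\Gamma$, it satisfies $K_m\ge(\pi m)^{-1/2}$ for $m\ge2$.

\subsection{A convolution inequality}

For $n\ge8$ define
\[
\varepsilon=\begin{cases}\dfrac{3}{2\pi}-\dfrac{9}{32(n-2)},& s>3/4,\\[10pt]
0.2956+\dfrac{3s^2}{16}-\dfrac{0.241}{n-2},& s\le 3/4.\end{cases}
\]
In both cases $0<\varepsilon<1/2$.

\begin{lem}\label{conv}
For $m\le n$ we have $\sum_j|\rho_j|K_{m-j}\le\frac43\varepsilon K_m$.
\end{lem}

\begin{proof}
We may assume $m\ge4$. Put $\beta_j=\frac1\pi\int_0^1\sigma^{j-2}\sqrt{1-\sigma}\,d\sigma$. Then
\[
\sum_{j\ge2}\beta_j\xi^j=\frac2\pi\Bigl(\xi-\sqrt{\xi(1-\xi)}\arcsin\sqrt\xi\Bigr).
\]
Dividing by $\sqrt{1-\xi}$ and taking the coefficient of $\xi^{m-1}$ gives
\begin{equation}\label{beta}
\sum_{j=2}^{m-2}\beta_jK_{m-j}+\beta_{m-1}=\frac2\pi\,\frac{2m-4}{2m-3}K_{m-1}\le\frac2\pi K_m .
\end{equation}
Also,
\begin{equation}\label{gain}
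\frac{\beta_{m-1}}{K_m}=\frac{\Gamma(m-1)\Gamma(m)}{2(m-2)\Gamma(m-\frac12)^2}\ge\frac1{2(m-2)}.
\end{equation}

Let $j_0\in\{2,3\}$. For $0<\sigma<1$ put
\[
b_j=\sigma^{j-2}K_{m-j},\qquad B=\sum_{j=j_0}^{m-2}b_j,\qquad B'=\Bigl|\sum_{j=j_0}^{m-2}b_jw^j\Bigr|,\qquad D=|\sigma-w|=|1-\sigma w|.
\]
For every real $\phi$, the Cauchy--Schwarz inequality gives
\[
\sum_{j=j_0}^{m-2} b_j|\cos(j\theta-\phi)|\le\sqrt{B(B+B')/2}.
\]
Multiply the sum defining $B'$ by $1-\sigma w$ and use $K_{m-j}\ge K_{m-j+1}$. This gives
\[
DB'\le(1-\sigma)B+2K_2\sigma^{m-3}=(1-\sigma)B+\sigma^{m-3}.
\]
Moreover $D\le1-\sigma+2s\sigma$. Lemma \ref{contour} with $\lambda=0$ therefore yields
\begin{equation}\label{cs}
\sum_{j=j_0}^{m-2}|\rho_j|K_{m-j}\le\frac1\pi\int_0^1\sqrt{1-\sigma}\,\sqrt{(1-\sigma+s\sigma)B^2+\tfrac12\sigma^{m-3}B}\;d\sigma .
\end{equation}

First take $j_0=2$. The last square root is at most $B+\sigma^{m-3}/4$. By \eqref{beta}, the sum is at most $\frac2\pi K_m-\frac34\beta_{m-1}$. Now \eqref{gain} proves the lemma for $s>3/4$.

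If $s\le3/4$, take $j_0=3$. Then $1-\sigma+s\sigma\le(1-\sigma/8)^2$, so the last square root in \eqref{cs} is at most $(1-\sigma/8)B+\frac27\sigma^{m-3}$. For $j\ge3$ we have $\beta_{j+1}/\beta_j=(j-1)/(j+\frac12)\ge\frac47$. Adding the term $j=2$ and using \eqref{beta}, we obtain
\[
\sum_j|\rho_j|K_{m-j}\le\frac{13}{14}\cdot\frac2\pi K_m-\frac9{14}\beta_{m-1}-\Bigl(\frac{13}{14}\beta_2-\frac{s^2}4\Bigr)K_{m-2}.
\]
Since $\beta_2=2/(3\pi)$, the last bracket is positive, and we may replace $K_{m-2}$ by $K_m$. By \eqref{gain}, the result is at most
\[
\Bigl(\frac{26}{21\pi}+\frac{s^2}4-\frac9{28(n-2)}\Bigr)K_m\le\frac43\varepsilon K_m. \qedhere
\]
\end{proof}

The next lemma is the only estimate that involves $A$.

\begin{lem}\label{mass}
For $m\le n$ we have $\sum_j|E_j|K_{m-j}\le\varepsilon K_m$. The same holds for $E^*$.
\end{lem}

\begin{proof}
Let $U=\sum_ja_j|z_j|K_{m-j}$ and $V=\sum_j|z_j|K_{m-j}$. By \eqref{rec} and Lemma \ref{conv}, $V\le\frac43\varepsilon(K_m+U)$. Since $|a_j-\frac34|=\frac34-\frac12a_j$,
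\[
\sum_j|E_j|K_{m-j}=\tfrac34V-\tfrac12U\le\varepsilon K_m+(\varepsilon-\tfrac12)U\le\varepsilon K_m. \qedhere
\]
\end{proof}

\subsection{The coefficients $J_m$}

Put
\[
k=\cot\theta,\qquad \tau=\frac{1-ik}2,\qquad u=\frac{25}{25+64k^2},\qquad v=\sqrt{u(1-u)},
\]
and
\[
\eta=\frac{3(1-w)}{13+3w}=\tfrac35(u-iv).
\]
Note that $|\tau|=1/(2s)$ and $kv=\frac58(1-u)$. For $x=(1-\sigma)/\sigma$ define
\[
N=(1-\eta x)^2+\tfrac34(1+\eta)^2x=1+q_1x+q_2x^2,\qquad S=\sqrt{1+\tau x},\qquad h=S/N .
\]
Expanding $N$ gives
\begin{equation}\label{q}
\begin{aligned}
q_1&=0.75-0.57u+0.54u^2+iv(0.3-0.54u),\\
q_2&=0.36u(2u-1)-0.72\,iuv .
\end{aligned}
\end{equation}
In particular $\re q_1>0.59$ and $|q_2|=0.36u$.

Let $\E_m$ denote expectation for the probability density proportional to $\sigma^{m-3/2}\sqrt{1-\sigma}$ on $(0,1)$, and put $\chi_m=\E_mh$. Direct substitution shows that
\[
Q_{3/4}(e^{i\theta}/\sigma)=(1+\eta)^{-2}N,\qquad \sigma-w=\sigma(1-w)S^2 .
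\]
Hence Lemma \ref{contour} becomes
\begin{equation}\label{J}
J_m=\Lambda K_m\re\bigl(e^{i(\delta-m\theta)}\chi_m\bigr),
\end{equation}
where
\[
\Lambda=\sqrt{s/2}\;|1+\eta|^2\ge\sqrt{s/2},\qquad \delta=\frac\theta2-\frac\pi4+2\arg(1+\eta).
\]
The point $\eta$ lies on the lower half of the circle $|\eta-0.3|=0.3$. So $-\arcsin\frac3{13}\le\arg(1+\eta)\le0$, and
\begin{equation}\label{delta}
\theta/2-2\pi/5<\delta<0 .
\end{equation}

\begin{lem}\label{kernel}
Let $R=1$ if $s\ge2/5$, and $R=1.13$ otherwise.
\begin{enumerate}
\item[(a)] For all $m\ge2$ we have $|J_m|\le R\Lambda K_m$.
\item[(b)] If $s>3/4$, then $|\chi_m-\frac12|\le\frac12$ for all $m\ge2$.
\item[(c)] Let $\alpha_1=|q_1-\tau/2|$ and $\alpha_2=0.36u+1/(32s^2)$. For $n\ge8$,
\[
1-\re\chi_n\le\frac{3\alpha_1}{2n-1}+\frac{15\alpha_2}{(2n-3)^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For real $x$ we have $|q_1+q_2x|\ge|\im(q_1\bar q_2)|/|q_2|=1.2v$, and $(1.2v)^2\ge-2\re q_2$. Therefore
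\begin{equation}\label{N}
|N|^2=1+2x\re q_1+x^2\bigl(|q_1+q_2x|^2+2\re q_2\bigr)\ge1+x=1/\sigma .
\end{equation}

(a) By \eqref{N}, $|h|^4\le\sigma^2|1+\tau x|^2=\sigma+(1-\sigma)^2/(4s^2)$. Thus
\[
|\chi_m|^4\le1-\frac3{2(m+1)}+\frac{15}{16s^2(m+1)(m+2)} .
\]
This is at most $1$ if $s\ge2/5$. It is at most $1.6<1.13^4$ if $ms\ge5/4$.

It remains to treat $s<2/5$ and $ms<5/4$. From $f_{3/4}=\rho+\frac34\rho f_{3/4}$ and $|\rho_j|\le s^2/4$, induction gives
\[
|J_m|\le \tfrac14ms^2\bigl(1+\tfrac3{16}s^2\bigr)^m\le\tfrac14ms^2e^{3/32}.
\]
Hence $|J_m|/(\Lambda K_m)\le\frac14\sqrt{2\pi}\,e^{3/32}(ms)^{3/2}<1$.

(b) The disc is convex, so it suffices to prove $\re(N/S)\ge1$. Write $N=N_1+iN_2$ and $S=S_1-iS_2$. Then $S_1S_2=kx/4$ and $0<S_1\le|S|$. So it suffices to show that
\begin{equation}\label{disc}
N_1S_1^2-\tfrac14kxN_2\ge|S|^3 .
\end{equation}
Here $u>1/3$ and $|\tau|<2/3$. Consequently
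\[
|S|^3\le1+x+\frac{x^2}6,\qquad 1+\frac x2\le S_1^2\le1+\frac{7x}{12}.
\]
By \eqref{q}, $k\im q_1\le0.05$ and $k\im q_2=-0.45u(1-u)$. The left side of \eqref{disc} is therefore at least
\[
(1+0.59x)\Bigl(1+\frac x2\Bigr)-\frac{x^2}{80}+x^2\bigl[S_1^2\re q_2+0.1125\,u(1-u)x\bigr].
\]
If $u\ge1/2$, the bracket is nonnegative. If $1/3<u<1/2$, it is at least
\[
-0.04+ux\bigl(0.1125(1-u)-0.21(1-2u)\bigr)\ge-0.04 .
\]
So the left side of \eqref{disc} is at least $1+1.09x+0.24x^2$, which proves \eqref{disc}.

(c) Since $\re S\ge1$,
\[
|S-1-\tau x/2|=\frac{|\tau|^2x^2}{2|1+S|^2}\le\frac{x^2}{32s^2}.
\]
With \eqref{N} this gives $|1-h|\le\sqrt\sigma\,(\alpha_1x+\alpha_2x^2)$. By the Cauchy--Schwarz inequality,
\begin{align*}
(\E_n\sqrt\sigma x)^2&\le\E_nx\cdot\E_n\sigma x=\frac3{2n-3}\cdot\frac3{2n+2}\le\frac9{(2n-1)^2},\\
(\E_n\sqrt\sigma x^2)^2&\le\E_nx^2\cdot\E_n\sigma x^2=\frac{15}{(2n-3)(2n-5)}\cdot\frac{15}{(2n-3)(2n+2)}\le\frac{15^2}{(2n-3)^4}.
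\end{align*}
The assertion follows.
\end{proof}

\subsection{Sign changes}

\begin{prop}\label{sign}
Let $n\ge8$, and suppose that $n\theta-\delta=l\pi$ for an integer $l\ge2$. Then $(-1)^lz_n>0$.
\end{prop}

\begin{proof}
Put
\[
p=\sum_j|E_j|K_{n-j},\qquad p^*=\sum_{j'}|E^*_{j'}|K_{n-j'},\qquad q=\sum_{j,j'}|E_j||E^*_{j'}|K_{n-j-j'} .
\]
By Lemma \ref{mass}, $p,p^*\le\varepsilon K_n$ and $q\le\varepsilon^2K_n$. Lemma \ref{pointing}, equation \eqref{J} and Lemma \ref{kernel}(a) give
\begin{equation}\label{low1}
\frac{(-1)^lnz_n}{\Lambda K_n}\ge\re\chi_n-R(2\varepsilon+\varepsilon^2).
\end{equation}

For $s>3/4$ we need the stronger bound
\begin{equation}\label{low2}
\frac{(-1)^lnz_n}{\Lambda K_n}\ge\re\chi_n-2\varepsilon .
\end{equation}
To prove it, write $E_je^{ij\theta}=|E_j|\omega_j$ and $E^*_je^{ij\theta}=|E^*_j|\omega^*_j$ with $|\omega_j|=|\omega_j^*|=1$. Apart from the term $K_n\re\chi_n$, the quantity $(-1)^lnz_n/\Lambda$ consists of three sums, and in these we split $\chi_m$ as $\frac12+(\chi_m-\frac12)$. By Lemma \ref{kernel}(b), the second parts contribute at least $-\frac12(p+p^*+q)$. The first parts contribute $\frac12(T-p-p^*)$, where
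\begin{align*}
T={}&\sum_j|E_j|K_{n-j}(1+\re\omega_j)+\sum_{j'}|E^*_{j'}|K_{n-j'}(1+\re\omega^*_{j'})\\
&+\sum_{j,j'}|E_j||E^*_{j'}|K_{n-j-j'}\re(\omega_j\omega^*_{j'}).
\end{align*}
Lemma \ref{mass} gives $K_{n-j}\ge2\sum_{j'}|E^*_{j'}|K_{n-j-j'}$, and symmetrically. Also, for complex numbers $\omega,\omega^*$ of modulus one,
\[
1-\re(\omega\omega^*)=\tfrac12|1-\omega\omega^*|^2\le|1+\omega|^2+|1+\omega^*|^2=2(1+\re\omega)+2(1+\re\omega^*).
\]
Hence $T\ge q$. The total contribution is at least $-p-p^*$, which proves \eqref{low2}.

It remains to show that the right sides of \eqref{low1} and \eqref{low2} are positive in their respective ranges. We use Lemma \ref{kernel}(c), the bound $(2n-3)^2\ge169$, and the formula
\[
\alpha_1^2=(0.5-0.57u+0.54u^2)^2+\bigl(v(0.3-0.54u)+k/4\bigr)^2 .
\]
We also use the following case of the Cauchy--Schwarz inequality:
\begin{equation}\label{el}
\frac a{n-1/2}-\frac b{n-2}\le\frac23(\sqrt a-\sqrt b)^2\qquad(a\ge b>0).
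\end{equation}

\emph{Case 1: $s>3/4$.} Here $u>1/3$ and $k^2<7/9$. If $u\le3/4$, then $\alpha_1^2\le0.377^2+0.281^2$. If $u\ge3/4$, then $\alpha_1^2\le0.47^2+0.104^2$. So $\alpha_1\le0.49$. Since $k^2\le\frac{75}{64}(1-u)$, we have $\alpha_2=0.36u+(1+k^2)/32\le0.4$. By \eqref{el} with $a=0.735$ and $b=9/16$,
\[
1-\re\chi_n+2\varepsilon\le0.955+0.008+0.036<1 .
\]

In the other two cases $u<0.335$, so that $0\le v(0.3-0.54u)\le0.09$ and
\begin{equation}\label{a1}
\alpha_1^2\le0.25+(0.09+k/4)^2 .
\end{equation}
Moreover, whenever $\varepsilon\le\varepsilon_0-0.241/(n-2)$,
\begin{equation}\label{eps}
2\varepsilon+\varepsilon^2\le2\varepsilon_0+\varepsilon_0^2-\frac{0.241(1.959+2\varepsilon_0)}{n-2}.
\end{equation}

\emph{Case 2: $2/3\le s\le3/4$.} Here $R=1$ and $k^2\le5/4$, so $\alpha_1\le0.63$ and $\alpha_2\le0.192$. Taking $\varepsilon_0=0.4011$ in \eqref{eps} gives $2\varepsilon+\varepsilon^2\le0.964-0.665/(n-2)$. By \eqref{el} with $a=0.945$ and $b=0.665$,
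\[
1-\re\chi_n+2\varepsilon+\varepsilon^2\le0.964+0.017+0.018<1 .
\]

\emph{Case 3: $s<2/3$.} In \eqref{eps} take $\varepsilon_0=0.379$ if $s\ge2/5$, and $\varepsilon_0=0.3256$ otherwise. In both cases
\[
R(2\varepsilon+\varepsilon^2)\le0.902-\frac{0.65}{n-2}.
\]
Since $l\ge2$, \eqref{delta} gives $(2n-1)\theta>10$. As $k<1/\theta$ and $s>0.9\,\theta$, it follows that $k<(2n-1)/10$ and $(2n-3)s>7.8$. Also $u<0.24$, and \eqref{a1} gives $\alpha_1\le0.51+k/4$. Hence
\[
1-\re\chi_n\le\frac{0.765}{n-1/2}+0.075+0.008+0.008 .
\]
By \eqref{el} with $a=0.765$ and $b=0.65$,
\[
1-\re\chi_n+R(2\varepsilon+\varepsilon^2)\le0.902+0.004+0.091<1 .
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{minors}, and since $P_{G_{n,A}}=1$ for $n\le3$, it suffices to prove the second assertion. Write $P=P_{G_{n,A}}$. By Theorem \ref{formula}, $P$ has degree $d$, and its coefficients lie between those of the fan and those of the cycle on $n$ vertices. The cases $n=4,5$ are then trivial.

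For $n=6$ the two bounds are $1+6t+2t^2$ and $1+9t+5t^2$, so $P(-\frac14)\le1-\frac64+\frac5{16}<0$. For $n=7$ they are $1+10t+10t^2$ and $1+14t+21t^2$, so $P(-\frac15)\le1-2+\frac{21}{25}<0$. This settles both cases.

Now let $n\ge8$ and $2\le l\le d$. By \eqref{delta} and continuity, the equation $n\theta-\delta=l\pi$ has a solution $\theta_l$ with $(l-\frac25)\pi/n<\theta_l<l\pi/n$. This solution does not depend on $A$. By Proposition \ref{sign} and \eqref{zG}, $P(t_l)$ has sign $(-1)^{l-1}$. Also $P(0)=1$, and $P$ has sign $(-1)^d$ near $-\infty$. These $d$ sign changes account for all the zeros.
\end{proof}

\section{Outerplanar graphs of large girth}\label{s5}

By multiplicativity, it suffices to prove Theorem \ref{girth} when $G$ is an $n$-gon dissected by noncrossing chords. We call the edges of the $n$-gon its \emph{sides}, and by a face we mean a bounded face.

\subsection{A recursion along the faces}

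Let $\mu_m=[\xi^m](1-\rho)^{-1}$. Then $\mu_0=1$, $\mu_1=0$ and $\mu_2=\rho_2$. For $m\ge3$, \eqref{comp} shows that $\mu_m$ is the value of $z$ on the $m$-cycle. Define a linear functional on polynomials by $\cL(X^m)=\mu_m$.

Choose a root face, and attach polynomials to the edges and faces as follows.
\begin{itemize}
\item A side receives $X$.
\item A face receives the product of the polynomials of its edges, omitting the chord that leads towards the root.
\item A chord receives $F-\cL(F)$, where $F$ is the polynomial of the adjacent face farther from the root.
\end{itemize}
The degree of the polynomial of a chord is the number of sides beyond that chord.

\begin{lem}\label{tree}
If $F$ is the polynomial of the root face, then $z_G=\cL(F)$.
\end{lem}

\begin{proof}
Expanding the recursion gives
\[
\cL(F)=\sum_{I}(-1)^{|I|}\prod_C\mu_{m(C)} .
\]
Here $I$ runs over the sets of chords, $C$ runs over the regions into which $I$ cuts the polygon, and $m(C)$ is the number of sides of the $n$-gon bordering $C$. In particular, this sum does not depend on the root. Call it $\hat z_G$.

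Let $e$ be a chord, dividing $G$ into $H_1$ and $H_2$. Separating the terms according to whether $e\in I$ gives $\hat z_G=\hat z_{G\setminus e}-\hat z_{H_1/e}\hat z_{H_2/e}$. By Theorem \ref{bv} and \eqref{zG}, $z_G$ satisfies the same relation.

A contraction may create a face with two edges. If both are sides, then $\hat z=\mu_2=z$. Otherwise, merging the two edges does not change $\hat z$, because $\cL(X)=0$ and the map $F\mapsto F-\cL(F)$ is idempotent. The lemma follows by induction on the number of chords.
\end{proof}

From now on all implied constants are absolute, and $\zeta=e^{-i\theta}$.

\begin{lem}\label{rep}
For every real polynomial $f$,
\[
\cL(f)=\re\int_0^{1/2}f(\zeta\sigma)W(y)\,dy+O\Bigl(\max_{|X|=1/2}|f(X)|\Bigr),
\]
where $\sigma=1-y$ and
\[
W(y)=\frac{\sqrt y\,\sqrt{\sigma-w}}{\pi\sigma^2Q_1(e^{i\theta}/\sigma)}=O\bigl(\sqrt{y(s+y)}\bigr).
\]
\end{lem}

\begin{proof}
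Argue as in Lemma \ref{contour}, using the boundary of the slit disc $|\xi|\le2$ as the contour. The expression
\[
\sigma^2Q_1(e^{i\theta}/\sigma)=e^{i\theta}\bigl(c\sigma-\tfrac14s^2e^{i\theta}\bigr)
\]
is bounded away from zero for $\frac12\le\sigma\le1$. Together with $|\sigma-w|\le y+2s$, this gives the bound on $W$.

It remains to see that $1-\rho$ is bounded away from zero on $|\xi|=2$, uniformly in $\theta$. Otherwise there is a limit point $(\theta,\xi)$ at which $Q_1(\xi)=0$. This forces $\xi=2$ and $0<\theta<\pi/2$. But $\rho$ is continuous and nonpositive there, a contradiction.
\end{proof}

\subsection{Real zeros}

Let $g$ be the girth of $G$. Let $\Omega$ be the union of the segment $\{\zeta\sigma:\frac12\le\sigma\le1\}$ and the circle $|X|=\frac12$. On $\Omega$ put $y=1-|X|$ and
\[
\Psi_m=(1+my/4)^{-5/4}.
\]
Note that $\Psi_m\Psi_{m'}\le\Psi_{m+m'}$. For a polynomial $f$ with $f(\zeta)\neq0$, write $\tilde f=f/f(\zeta)$.

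\begin{lem}\label{ind}
The following holds if $g$ is sufficiently large. Let $e$ be a chord with polynomial $f=F-\cL(F)$ of degree $m$. Let $\nu$ be the number of chords beyond $e$, including $e$ itself. Then $F(\zeta)\neq0$, and with $\gamma_e=\cL(F)/F(\zeta)$ we have
\begin{enumerate}
\item[(i)] $|\gamma_e|\le\frac14m^{-5/4}$ and $|\arg(1-\gamma_e)|\le\theta$;
\item[(ii)] $|\tilde f(\zeta\sigma)-\sigma^m|\le\nu y$ on the segment;
\item[(iii)] $|\tilde f|\le\Psi_m$ on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Every face polynomial is a product of at least $g-1$ edge polynomials. Hence $m\ge g-1$ and $\nu\le m/(g-2)$. The polynomial of a side satisfies (ii) and (iii) with $m=1$ and $\nu=0$. We use induction on $\nu$.

Multiplying the bounds for the factors of $F$ gives $|\tilde F|\le\Psi_m$ on $\Omega$, and $|\tilde F-\sigma^m|\le(\nu-1)y$ on the segment. Split the factors into two groups of degrees $m'\ge m''\ge(g-2)/2$. If $my\ge4$, then
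\[
(1+m'y/4)(1+m''y/4)\ge(1+my/4)(1+m''y/16).
\]
Therefore
\begin{equation}\label{better}
|\tilde F|\le\frac{\Psi_m}{1+(g-2)y/32}\qquad(my\ge4).
\end{equation}

(i) Lemma \ref{rep} and \eqref{better} give
\[
|\gamma_e|=O\left(m^{-3/2}+m^{-5/4}\int_0^{1/2}\frac{y^{-3/4}\,dy}{1+gy}+\frac{m^{-5/4}}g\right)=O\bigl(g^{-1/4}m^{-5/4}\bigr).
\]
This proves the first bound for large $g$.

Next, $F(\zeta)=\zeta^m\prod(1-\gamma_{e'})$, where $e'$ runs over the chords strictly beyond $e$. So $F(\zeta)$ has an argument of absolute value at most $2m\theta$. As $\cL(F)$ is real, $|\im\gamma_e|\le2m\theta|\gamma_e|\le\theta/2$. The second bound follows.

(ii) We have
\[
\tilde f-\tilde F=\frac{\gamma_e(\tilde F-1)}{1-\gamma_e}.
\]
On the segment $|\tilde F-1|\le2my$, so $|\tilde f-\tilde F|\le y$.

(iii) If $my\le4$, then we are on the segment. By (ii), $|\tilde f|\le e^{-my}+my/(g-2)$, which is at most $\Psi_m$ for large $g$. If $my\ge4$ and $g\ge66$, then \eqref{better} gives $|\tilde F|\le(1-y)\Psi_m$. In this range we also have
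\[
|\tilde f-\tilde F|\le4|\gamma_e|\le m^{-5/4}\le y\Psi_m .
\]
Adding the last two bounds proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{girth}]
Take the root to be a centroid of the tree of faces, so that each of its edges has a polynomial of degree at most $n/2$. The factors of the root polynomial $F$ can then be split into two groups, each of degree at least $n/4$. By Lemma \ref{ind},
\[
|\tilde F|\le(1+ny/16)^{-5/2}\ \text{ on }\Omega,\qquad
|\tilde F-\sigma^n|\le\frac{ny}{g-2}\ \text{ on the segment}.
\]

Let $\theta_0=\pi/(2n)$ and $\theta_0\le\theta\le\pi/2$. Then $ns\ge1$, so $W=O(\sqrt{sy(1+ny)})$. Substituting $r=ny$, we find that $\int_0^{1/2}|\tilde F-\sigma^n||W|\,dy$ is
\[
O\left(\sqrt s\,n^{-3/2}\int_0^\infty\min\Bigl\{\frac r{g-2},\,2\Bigl(1+\frac r{16}\Bigr)^{-5/2}\Bigr\}\sqrt{r(1+r)}\,dr\right)=o\bigl(\sqrt s\,n^{-3/2}\bigr).
\]
Here and below, $o(\cdot)$ refers to $g\to\infty$, uniformly in $G$ and $\theta$; note that $n\ge g$. The maximum of $|\tilde F|$ on the circle is $O(n^{-5/2})$, which is also $o(\sqrt s\,n^{-3/2})$.

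Put $b=4/(3+w)$, so that $1\le|b|\le2$ and $|\arg b|\le\arcsin\frac13$. Since $1/(\sigma^2Q_1(e^{i\theta}/\sigma))=b^2+O(y)$, we have
\[
\int_0^{1/2}\sigma^nW\,dy=b^2I_n+O\bigl(\sqrt s\,n^{-5/2}\bigr),\qquad
I_n=\frac1\pi\int_0^{1/2}\sigma^n\sqrt y\,\sqrt{\sigma-w}\,dy .
\]
The integrand of $I_n$ has argument in $[-\pi/2,0]$, and $|\sigma-w|\ge s$. So $\arg I_n\in[-\pi/2,0]$, and $|I_n|$ is at least a positive constant times $\sqrt s\,n^{-3/2}$. Lemmas \ref{tree} and \ref{rep} now give, for $\theta_0\le\theta<\pi/2$,
\begin{equation}\label{final}
z_G=|F(\zeta)\,b^2I_n|\,\bigl(\cos\Theta+o(1)\bigr),
\end{equation}
where
\[
\Theta=n\theta-\sum_e\arg(1-\gamma_e)-2\arg b-\arg I_n
\]
and the sum is over all chords. The function $\Theta$ is continuous on $[\theta_0,\pi/2]$.

By Lemma \ref{ind}(i), $\Theta(\theta_0)\le\frac32\pi+2\arcsin\frac13<2\pi$. At $\theta=\pi/2$ the odd moments $\mu_m$ vanish, so every edge polynomial has the parity of its degree and every $\gamma_e$ is real. Hence $\Theta(\pi/2)=n\pi/2$.

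Put $d=\lfloor n/2\rfloor-1$. For $2\le l\le d$, let $\theta_l$ be the first point after $\theta_0$ at which $\Theta=l\pi$. Then $\theta_2<\dots<\theta_d<\pi/2$. If $g$ is large enough, \eqref{final} and \eqref{zG} show that $P_G(-\frac14\tan^2\theta_l)$ has sign $(-1)^{l-1}$.

Together with $P_G(0)=1$, this gives $d-1$ distinct real zeros. Since $\deg P_G\le d$, all zeros of $P_G$ are real. They are negative because the coefficients of $P_G$ are nonnegative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} T. Braden and A. Vysogorets, Kazhdan-Lusztig polynomials of matroids under deletion, Electron. J. Combin. 27 (2020), arXiv:1909.09888.

\bibitem{CL} R. Cheng and S. Liu, Kazhdan-Lusztig polynomials of matroids need not be unimodal, arXiv:2607.24186.

\bibitem{Eb} J. N. Eberhardt, Condensed configurations and valuative matroid invariants, arXiv:2609.20903.

\bibitem{EPW} B. Elias, N. Proudfoot and M. Wakefield, The Kazhdan-Lusztig polynomial of a matroid, Adv. Math. 299 (2016), 36--70.

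\bibitem{GLXYZ} A. L. L. Gao, L. Lu, M. H. Y. Xie, A. L. B. Yang and P. B. Zhang, The Kazhdan-Lusztig polynomials of uniform matroids, Adv. in Appl. Math. 122 (2021), 102117.

\bibitem{GPY} K. Gedeon, N. Proudfoot and B. Young, Kazhdan-Lusztig polynomials of matroids: a survey of results and conjectures, S\'em. Lothar. Combin. 78B (2017), Art. 80.

\bibitem{LXY} L. Lu, M. H. Y. Xie and A. L. B. Yang, Kazhdan-Lusztig polynomials of fan matroids, wheel matroids and whirl matroids, arXiv:1802.03711.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, 1975.

\bibitem{Z1} P. B. Zhang, Real-rootedness of Kazhdan--Lusztig and $Z$-polynomials of thagomizer matroids and graphic matroids of $K_{2,n}$, arXiv:2608.02303.

\bibitem{Z2} P. B. Zhang, Real-rootedness of Kazhdan--Lusztig polynomials of sparse paving matroids, arXiv:2610.07099.

\end{thebibliography}
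\end{document}
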